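\documentclass[reqno,oneside]{amsbook}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{cau}{Caution}

\DeclareMathOperator{\pa}{\mathsf{par}}
\DeclareMathOperator{\ch}{\mathsf{Chi}}
\newcommand*{\D}{\,\mathrm{d}}
\newcommand*{\cfw}{C_{\phi,w}}
\newcommand*{\sC}{\mathsf C}
\newcommand*{\sK}{\mathsf K}
\newcommand*{\sL}{\mathsf L}
\newcommand*{\sT}{\mathsf T}
\newcommand*{\one}{\boldsymbol 1}
\newcommand*{\kb}{\boldsymbol k}
\newcommand*{\De}{\varDelta}
\newcommand*{\Om}{\varOmega}
\newcommand*{\nbb}{\mathbb N}
\newcommand*{\rbb}{\mathbb R}
\newcommand*{\zbb}{\mathbb Z}
\newcommand*{\dz}[1]{\mathscr D(#1)}
\newcommand*{\is}[2]{\langle#1,#2\rangle}

\begin{document}
\title[The Scope of the Consistency Condition]{Subnormal Weighted Composition Operators in $L^2$-Spaces:\\ the Scope of the Consistency Condition}
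\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The consistency criterion for subnormality of unbounded weighted composition operators is shown to be equivalent to an explicit positivity test on $L^1$, and is extended to commuting tuples. The symbols for which the criterion is also necessary are completely determined, over arbitrary $\sigma$-finite measure spaces, by one forbidden configuration of five sets.
\end{abstract}
\maketitle
\tableofcontents

\chapter{Preliminaries}

\section{Introduction}
By Agler's theorem \cite{Ag}, an operator form of Hausdorff's solution of the moment problem, a contraction $S$ is subnormal if and only if $\sum_{k}(-1)^k\binom nk S^{*k}S^k\ge0$ for all $n$. For bounded composition operators, Lambert \cite{La} reduced subnormality to a pointwise moment condition. Both tests are stated directly in terms of the operator, and neither survives in the unbounded case. In fact, Lambert's condition then fails to imply hyponormality \cite{JJS}.

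Let $\cfw f=w\cdot(f\circ\phi)$ be a densely defined weighted composition operator in $L^2(\mu)$, where $\mu$ is $\sigma$-finite. The main result of the monograph of Budzy\'nski, Jab{\l}o\'nski, Jung and Stochel \cite[Theorem 40]{W} says that $\cfw$ is subnormal if some measurable family of probability measures on $[0,\infty)$ satisfies the consistency condition \eqref{cc} recalled below. We call such operators \emph{consistent}. That theorem extends the criteria of \cite{TI} for weighted shifts on directed trees and of \cite{S} for composition operators. It leaves two questions. How can the existence of the family be read off from $\mu$, $\phi$ and $w$? And for which symbols is it necessary for subnormality?

Partial answers are known. Necessity holds for bounded operators \cite[Theorem 51]{W} and for injective classical weighted shifts (see \cite{SS} and \cite[Section 3]{TII}). Under a determinacy assumption, it holds for shifts on trees with one branching vertex \cite[Theorem 4.3]{TII}. Let $\mathscr G_{\eta,\kappa}$ be the graph formed by a circuit of length $\kappa+1$ and $\eta$ infinite branches issuing from one of its vertices. Over $\mathscr G_{1,\kappa}$, consistency is expressed by Hankel matrices \cite[Proposition 4.3.4]{Ex}. Combined with the recent \cite[Theorem 1.2]{New}, this gives necessity over $\mathscr G_{1,0}$.

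We answer both questions with no restriction on the measure space or on the domains of powers. By Theorem \ref{main}, $\cfw$ is consistent if and only if, for all $n\ge1$ and all real $f\in L^1(\mu)$,
\begin{equation}\label{test}
\sum_{k=0}^n\binom nk|\widehat w_k|^2\,(f\circ\phi^k)\ge0\ \text{ a.e.}
\quad\Longrightarrow\quad \int f\D\mu\ge0,
\end{equation}
where $\widehat w_k=\prod_{j=0}^{k-1}w\circ\phi^j$. Thus \eqref{test} is a criterion for subnormality which contains no auxiliary measures. It also describes the monotone limits of bounded subnormal weighted composition operators. Theorem \ref{joint} extends both \eqref{test} and the criterion of \cite{W} to joint subnormality of commuting tuples.

By Theorem \ref{class}, the criterion is necessary for all weights with a given support if and only if this support contains no \emph{fork}. A fork consists of five disjoint sets of positive measure which $\phi$ maps essentially onto one another according to the pattern
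\[
A_2\longrightarrow A_1\longrightarrow\Om\longleftarrow B_1\longleftarrow B_2.
\]
If there is no fork, then \eqref{test} characterizes subnormality. If there is one, then some weight gives a subnormal operator which is not even unitarily equivalent to a consistent one; we do not characterize subnormality for such symbols. For example, the converse of the criterion holds over $\mathscr G_{1,\kappa}$ exactly when $\kappa\le1$. For a probability preserving symbol it holds exactly when the symbol is essentially invertible.

Several ideas are borrowed. Lemmas \ref{bern} and \ref{dual} are modelled on the Bernstein--Hausdorff approximation and on Farkas' lemma. Truncating a consistent family is a device from \cite{TI}. The coefficients in \eqref{coef} are of the kind used by Seeley \cite{Se}. Dilating two measures with equal moments while one atom stays fixed is used, to build non-hyponormal operators, in \cite{New}.

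\begin{cau}
All sets and functions are measurable, and relations between them are understood modulo $\mu$-null sets. In particular, ``nonempty'' means ``of positive measure''.
\end{cau}

\section{Notations and prerequisites}
We put $\nbb=\{1,2,\dots\}$, $\zbb_+=\nbb\cup\{0\}$ and $\rbb_+=[0,\infty)$. The domain of an operator $S$ is $\dz S$, and $M_u$ is multiplication by $u$. A densely defined operator is \emph{subnormal} if it has a normal extension in a possibly larger Hilbert space. A closed densely defined operator $Q$ is \emph{quasinormal} if the partial isometry in its polar decomposition commutes with the spectral measure of $|Q|$.

By the Stieltjes theorem, a linear functional $\ell$ on $\rbb[t]$ is given by a positive measure on $\rbb_+$ if and only if $\ell(q^2)\ge0$ and $\ell(tq^2)\ge0$ for all $q\in\rbb[t]$. In that case $\{\ell(t^n)\}_{n=0}^\infty$ is called a Stieltjes moment sequence.

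Let $(X,\mathscr A,\mu)$ be a $\sigma$-finite measure space. A \emph{family} $P$ assigns to each $x$ (in $X$ or in a subset of $X$) a finite positive Borel measure $P(x,\cdot)$ on $\rbb_+^d$, in such a way that every $P(\cdot,\sigma)$ is measurable. Here $d=1$ unless stated otherwise. We write $P[\psi](x)=\int\psi(t)P(x,\mathrm dt)$, and $tP$ for the family $tP(x,\mathrm dt)$.

\begin{lem}\label{ker}
The following assertions hold.
\begin{enumerate}
\item[(i)] Every positive linear contraction $\varLambda\colon C_0(\rbb_+^d)\to L^\infty(\mu)$ has the form $\varLambda(\psi)=P[\psi]$ for a family $P$ with $P[1]\le1$.
\item[(ii)] If $\{m_n(x)\}_{n=0}^\infty$ is a Stieltjes moment sequence for a.e.\ $x$, then there is a family $P$ with $P[t^n]=m_n$ for all $n\in\zbb_+$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Fix a countable dense rational vector sublattice of the real space $C_0(\rbb_+^d)$. For $x$ outside one null set, $\psi\mapsto\varLambda(\psi)(x)$ is additive, positive and contractive on it. Extend this functional by continuity and apply the Riesz theorem. Measurability follows by a monotone class argument.

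(ii) Give the finite measures on $\rbb_+$ the weak topology, which is Polish. The set of pairs $(m,\tau)$, where $m\in\rbb^{\zbb_+}$ and $\tau$ represents $m$, is Borel. Its section at each $m$ is compact, since bounds on higher moments give tightness and uniform integrability. By the Arsenin--Kunugui theorem \cite[Theorem 18.18]{Ke}, a Borel set with $\sigma$-compact sections has a Borel projection and a Borel selector on it. Compose this selector with $x\mapsto\{m_n(x)\}_{n=0}^\infty$.
\end{proof}

\chapter{Preparatory Concepts}
Section \ref{s21} writes the consistency condition in terms of the transfer operator and records what we use from \cite{W}. Section \ref{s22} carries the language of directed graphs over to measure spaces. Forks are introduced in Section \ref{s23}, where Lemmas \ref{tame} and \ref{rays} describe the consequences of their absence and of their presence.

\section{The transfer operator}\label{s21}
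Our standing assumption, which says that $\cfw$ is well-defined and densely defined, is the following.
\begin{equation}\tag{AS1}\label{as1}
\begin{minipage}{.8\textwidth}
$(X,\mathscr A,\mu)$ is $\sigma$-finite, $\phi\colon X\to X$ and $w\colon X\to\mathbb C$ are measurable, and the measure $(|w|^2\mu)\circ\phi^{-1}$ has a finite density $h$ with respect to $\mu$.
\end{minipage}
\end{equation}
Set $Y=\{w\ne0\}$. On $Y$, the function $f\circ\phi$ depends only on the equivalence class of $f$. For an arbitrary function $f$ put
\[
\sC f=w\cdot(f\circ\phi),\qquad \sK f=|w|^2\cdot(f\circ\phi).
\]
Thus $\cfw$ is $\sC$ restricted to $\{f\in L^2(\mu)\colon\sC f\in L^2(\mu)\}$, and the sum in \eqref{test} is $(I+\sK)^nf$. For $u\colon X\to[0,\infty]$, the Radon--Nikodym theorem defines $\sT u\colon X\to[0,\infty]$ by
\begin{equation}\label{T}
\int f\,\sT u\D\mu=\int u\,\sK f\D\mu,\qquad f\ge0.
\end{equation}
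In the notation of \cite{W}, $\sT u=\mathsf h_{\phi,w}\cdot\mathsf E_{\phi,w}(u)\circ\phi^{-1}$. The map $\sT$ is additive and preserves increasing limits, $\sT u$ depends only on $u|_Y$, and
\begin{equation}\label{mod}
\sT\big(u\cdot(f\circ\phi)\big)=f\,\sT u,\qquad f\ge0.
\end{equation}
It extends linearly to bounded $u$, and then \eqref{T} holds for $f\in L^1((1+h)\mu)$. We put $h_n=\sT^n\one$, so that $h_1=h$ and $\int|\sC^nf|^2\D\mu=\int|f|^2h_n\D\mu$.

The operator $\cfw$ is \emph{consistent} if there is a family $P$ of probability measures such that
\begin{equation}\tag{CC$^{-1}$}\label{cc}
\sT P[\psi]=P[t\psi]\quad\text{for every Borel function }\psi\ge0.
\end{equation}
It suffices to take characteristic functions $\psi$, which gives the form used in \cite{W}.

\begin{thm}[{\cite{W}}]\label{old}
Under \eqref{as1}, the following assertions hold.
\begin{enumerate}
\item[(i)] If $\cfw$ is consistent, then it is subnormal. Under the isometry $(Jf)(x,t)=f(x)$ it extends to a quasinormal weighted composition operator over $X\times\rbb_+$ \textup{(Theorem 40)}.
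\item[(ii)] If $\cfw$ is bounded and subnormal, then it is consistent \textup{(Theorem 51)}.
\item[(iii)] If $\cfw$ is subnormal, then $h>0$ on $Y$ \textup{(Corollary 13)}.
\item[(iv)] $|\cfw|^2=M_h$ \textup{(Proposition 18)}. The $C^\infty$-vectors of $\cfw$ are dense if and only if all $h_n$ are finite \textup{(Lemma 43 and Theorem 47)}.
\end{enumerate}
\end{thm}

Let $g\colon X\to\rbb_+$ be such that $\sT g$ is finite and vanishes on $\{g=0\}$. Then \eqref{as1} holds with $g\mu$ in place of $\mu$. We denote the resulting operator in $L^2(g\mu)$ by $\cfw^{(g)}$. Its transfer operator is $u\mapsto\sT(gu)/g$.

The next lemma will be used to detect inconsistency.

\begin{lem}\label{nec}
If \eqref{as1} holds and $\cfw$ is unitarily equivalent to a consistent weighted composition operator, then
\begin{equation}\label{ineq}
\sT^k\chi_{\{h\le\varepsilon\}}\le2(2\varepsilon)^k,\qquad k\in\zbb_+,\ \varepsilon>0.
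\end{equation}
\end{lem}
\begin{proof}
If $P$ satisfies \eqref{cc}, then $P[t]=h$, so $\chi_{\{h\le\varepsilon\}}\le2P(\cdot,[0,2\varepsilon])$ by Markov's inequality. Applying $\sT^k$ gives \eqref{ineq}.

Now let a unitary $U$ carry $\cfw$ to a consistent operator, whose objects we mark with primes. By Theorem \ref{old}(iv), $U$ carries multiplication by $\chi_{\{h\le\varepsilon\}}$ to multiplication by $\chi_{\{h'\le\varepsilon\}}$. Suppose that $U$ carries $M_u$ to $M_{u'}$, where $u$, $u'$ and $\sT'u'$ are nonnegative and bounded. Then
\[
\int|f|^2\sT u\D\mu=\is{M_u\cfw f}{\cfw f}=\int|Uf|^2\sT'u'\D\mu',\qquad f\in\dz{\cfw}.
\]
So $\sT u$ is bounded and $U$ carries $M_{\sT u}$ to $M_{\sT'u'}$. Induction on $k$ finishes the proof.
\end{proof}

\section{Parents, children and periodic sets}\label{s22}
Assume \eqref{as1}. For $\De\in\mathscr A$ put
\[
\pa\De=\{\sT\chi_\De>0\},\qquad\ch\De=Y\cap\phi^{-1}(\De).
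\]
The set $\pa\De$ is the essential image of $\De\cap Y$ under $\phi$. Both operations depend only on $\phi$, $Y$ and the null sets of $\mu$. Both preserve countable unions, $\ch$ also preserves intersections and differences, and $\{\sT u>0\}=\pa\{u>0\}$. A subset of $Y$ is empty if and only if its parent is. Hence \eqref{mod} gives
\begin{gather}
\pa(\De\cap\ch\De')=(\pa\De)\cap\De',\label{r1}\\
\De\cap\ch^n\De'=\emptyset\iff(\pa^n\De)\cap\De'=\emptyset.\label{r2}
\end{gather}
In particular, $\De\subseteq\ch\pa\De$ for $\De\subseteq Y$. If $h>0$ on $Y$, that is, $Y\subseteq\pa Y$, then also $\pa\ch\De=\De$ for $\De\subseteq Y$.

For $\De\subseteq Y$ define the \emph{lifting} $\sL_\De v=\chi_\De\cdot(v/\sT\chi_\De)\circ\phi$. The same formula applies to families. By \eqref{mod},
\begin{equation}\label{TL}
\sT\sL_\De v=\chi_{\pa\De}\,v.
\end{equation}
We call $\phi$ \emph{injective on} $\De$ if disjoint subsets of $\De$ have disjoint parents. In that case
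\begin{equation}\label{LT}
\sL_\De\sT(\chi_\De u)=\chi_\De u,\qquad u\ge0.
\end{equation}
For characteristic functions this follows from the definition, and in general by monotone convergence. By \eqref{LT}, $\sT(\chi_\De u)$ is then finite whenever $u$ is finite on $\De$.

For $p\in\nbb$ let $Z_p$ be the largest set all of whose subsets $S$ satisfy $\pa^pS=S$. It exists because $\mu$ is $\sigma$-finite and this property is preserved by countable unions. Note that $Z_1\subseteq Z_2$.

\begin{lem}\label{per}
Under \eqref{as1}, the following assertions hold for each $p\in\nbb$.
\begin{enumerate}
\item[(i)] $\pa Z_p=Z_p\subseteq\ch Z_p$, the map $\phi$ is injective on $Z_p$, and $f\circ\phi^p=f$ on $Z_p$ for every function $f$.
\item[(ii)] If $S\not\subseteq Z_p$, then $S$ has a nonempty subset $S'$ with $S'\cap\ch^pS'=\emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) First, $Z_p\setminus Y=\pa^p(Z_p\setminus Y)=\emptyset$. By \eqref{r1}, each subset of $\pa Z_p$ is the parent of a subset of $Z_p$, so it is fixed by $\pa^p$. Hence $\pa Z_p\subseteq Z_p=\pa^pZ_p\subseteq\pa Z_p$, and $Z_p\subseteq\ch Z_p$. If $S,S'\subseteq Z_p$ are disjoint and $S''=\pa S\cap\pa S'$, then $\pa^{p-1}S''\subseteq S\cap S'=\emptyset$, so $S''=\pa^pS''=\emptyset$. Finally, \eqref{r2} shows that $Z_p\cap\ch^p\De=Z_p\cap\De$ for all $\De$, which gives the last claim.

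(ii) Suppose there is no such subset, and let $\De\subseteq S$. By \eqref{r2}, both $\De\setminus\pa^p\De$ and $\De\cap\ch^p(X\setminus\De)$ are disjoint from their own images under $\ch^p$. So both are empty, which means that $\pa^p\De=\De$. Thus $S\subseteq Z_p$.
\end{proof}

\section{Forks}\label{s23}
A \emph{fork} is a system of five pairwise disjoint nonempty sets $\Om,A_1,A_2,B_1,B_2\subseteq Y$ such that
\[
\pa A_2=A_1,\qquad\pa B_2=B_1,\qquad\pa A_1=\pa B_1=\Om.
\]
To \emph{restrict} it to a nonempty $\Om'\subseteq\Om$ means to replace $\Om$ by $\Om'$ and to intersect $A_n$ and $B_n$ with $\ch^n\Om'$. By \eqref{r1} the result is again a fork. We may also replace $A_2$ by a nonempty subset $S$ and $A_1$ by $\pa S$, and then restrict to $\pa^2S$. It follows that a fork can be shrunk so that any chosen one of its sets lies in a prescribed nonempty subset of that set.

\begin{lem}\label{tame}
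Assume that \eqref{as1} holds, $h>0$ on $Y$ and there is no fork. Put $Z=Z_2$ and $D=\ch Y\setminus Z$. Then
\begin{enumerate}
\item[(i)] $\phi$ is injective on $D$,
\item[(ii)] $Z$ is a disjoint union $Z_1\cup G\cup G'$ with $G'=\ch G$.
\end{enumerate}
\end{lem}
\begin{proof}
Note that $\ch(X\setminus Z)$ misses $Z$, because $Z\subseteq\ch Z$.

(i) Otherwise, by \eqref{r1}, there are disjoint $A_1,B_1\subseteq D$ with a common nonempty parent $\Om\subseteq Y$. By Lemma \ref{per}(ii), after shrinking we may assume that either $\Om\subseteq Z$ or $\Om$ misses $\ch\Om\cup\ch^2\Om$. Put $A_2=\ch A_1$ and $B_2=\ch B_1$. In both cases $\Om$ misses the other four sets. Hence $\ch\Om$, which contains $A_1\cup B_1$, misses $A_2\cup B_2$. We have obtained a fork.

(ii) By Lemma \ref{per}(i), $\pa$ acts on the subsets of $Z\setminus Z_1$ as an involution preserving disjointness. Put $E=\ch Z\setminus Z$ and $H=(\pa E)\setminus Z_1$. If $H\cap\pa H$ were nonempty, it would contain a nonempty $\Om$ disjoint from $\pa\Om$, by Lemma \ref{per}(ii) and \eqref{r2}. Then
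\[
\Om,\quad A_1=E\cap\ch\Om,\quad A_2=\ch A_1,\quad B_1=\pa\Om,\quad B_2=E\cap\ch B_1
\]
would be a fork. So $H\cap\pa H=\emptyset$. Let $G'$ be maximal among the sets with $H\subseteq G'\subseteq Z\setminus Z_1$ and $G'\cap\pa G'=\emptyset$, and put $G=\pa G'$. Maximality and Lemma \ref{per}(ii) give $G\cup G'=Z\setminus Z_1$. Since $G$ misses $\pa E$, the set $\ch G$ lies in $Z$. Its parent is $G$, so $\ch G=\pa G=G'$.
\end{proof}

\begin{lem}\label{rays}
Assume that \eqref{as1} holds, $h>0$ on $Y$ and there is a fork. Then there are nonempty sets $A_n,B_n\subseteq Y$, $n\in\zbb_+$, with $A_0=B_0=:\Om$, such that
\begin{enumerate}
\item[(a)] $\pa A_{n+1}=A_n$ and $\pa B_{n+1}=B_n$ for $n\in\zbb_+$,
\item[(b)] the sets $A_n$, $n\in\nbb$, are pairwise disjoint, and so are the sets $B_n$, $n\in\nbb$,
\item[(c)] $B_1$ misses $\pa\Om$, $\Om$ and every $A_n$.
\end{enumerate}
\end{lem}
\begin{proof}
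Suppose $S,S'\subseteq Y$ are disjoint and have the same parent. Then $\pa(Y\setminus S)\supseteq Y$. Hence the sets
\begin{equation}\label{cont}
S_1=S,\qquad S_{n+1}=(\ch S_n)\setminus S
\end{equation}
satisfy $\pa S_{n+1}=S_n$. They are pairwise disjoint, since the orbit of a point of $S_n$ first meets $S$ at time $n-1$. Taking $S=B_1$, we see that it is enough to find $\Om$, $B_1$ and the sets $A_n$. We start from a fork.

\textsc{Case 1}: $\Om$ misses every $Z_p$. By Lemma \ref{per}(ii), restrict the fork so that $\Om$ misses $\ch\Om\cup\ch^2\Om$. Then $B_1\subseteq\ch\Om$ misses $\Om$ and $\pa\Om$. Redefine $A_n$, $n\ge2$, by \eqref{cont} with $S=A_1$. If $B_1$ misses all $A_n$, we are done. Otherwise $\De=B_1\cap A_{p+1}$ is nonempty for some $p\in\nbb$. Choose a nonempty $\Om'\subseteq\pa\De$ disjoint from $\ch^p\Om'$, and put
\[
A_n'=A_n\cap\ch^n\Om',\qquad B_1'=\De\cap\ch\Om'.
\]
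The set $B_1'$ has parent $\Om'$. It misses $A_n'$ for $n\ne p+1$ because $\De\subseteq A_{p+1}$. It misses $A'_{p+1}$ because $\ch\Om'\cap\ch^{p+1}\Om'=\emptyset$. So the primed sets are as required.

\textsc{Case 2}: $\Om$ meets some $Z_p$. Shrink the fork so that $\Om\subseteq Z_p$ and each of the other four sets lies either in $Z_p$ or outside it. The sets $E_0=Z_p$ and $E_n=\ch^nZ_p\setminus\ch^{n-1}Z_p$, $n\in\nbb$, are pairwise disjoint, and $\ch E_n=E_{n+1}$ for $n\ge1$. Since $\phi$ is injective on $Z_p$, at most one of $A_1,B_1$ lies in $Z_p$. After labelling the two arms as described below, we put $A_{n+1}=\ch A_n$ for $n\ge2$.

If $A_2$ and $B_2$ both miss $Z_p$, label the arms so that $B_1\subseteq E_1$. Then either $A_n\subseteq E_n$ for all $n\in\nbb$, or $A_n\subseteq E_{n-1}$ for all $n\in\nbb$. So the $A_n$ are pairwise disjoint, and $B_1$ misses $A_n$ for $n\ge3$. It misses $A_1$ and $A_2$ by the definition of a fork, and it misses $\Om\cup\pa\Om\subseteq Z_p$.

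Otherwise label the arms so that $B_2\subseteq Z_p$. Then $B_1\subseteq Z_p$ and $A_n\subseteq E_n$ for all $n\in\nbb$. It remains to note that $B_1=\pa B_2$ misses $\pa\Om$, because $B_2$ misses $\Om$ and $\phi$ is injective on $Z_p$.
\end{proof}

\chapter{Subnormality -- Intrinsic Criteria}
This chapter removes the unknown family from the consistency criterion. The three lemmas of Section \ref{s31} are proved for commuting tuples. They give the criterion for one operator in Section \ref{s32} (Theorem \ref{main}) and the criterion for joint subnormality in Section \ref{s33} (Theorem \ref{joint}).

\section{General scheme}\label{s31}
We use the following assumption, which reduces to \eqref{as1} when $d=1$.
\begin{equation}\tag{AS2}\label{as2}
\begin{minipage}{.8\textwidth}
The pairs $(\phi_i,w_i)$, $1\le i\le d$, satisfy \eqref{as1} over the same measure space, and $\sC_i\sC_jf=\sC_j\sC_if$ for all functions $f$ and all $i,j$.
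\end{minipage}
\end{equation}
Here $\sC_i$, $\sK_i$ and $\sT_i$ correspond to $(\phi_i,w_i)$. Since $\sK_i\sK_j|f|^2=|\sC_i\sC_jf|^2$, the maps $\sK_i$ commute, and so do the maps $\sT_i$. The tuple is called \emph{consistent} if there is a family $P$ of probability measures on $\rbb_+^d$ with $\sT_iP[\psi]=P[t_i\psi]$ for all $i$ and all Borel $\psi\ge0$. We write
\[
\pi_n(t)=\prod_{i=1}^d(1+t_i)^n,\qquad
\mathscr L=L^1\Big(\Big(1+\sum_{i=1}^d\sT_i\one\Big)\mu\Big).
\]
Note that $\sK_i\mathscr L\subseteq L^1(\mu)$.

\begin{lem}\label{comp}
Assume \eqref{as2}. Let $P_j$, $j\in\nbb$, be families on $\rbb_+^d$ such that, for each $i$,
\begin{enumerate}
\item[(a)] $P_j[1]\le1$, $P_j[t_i]\le\sT_i\one$, and $P_j[1]\to1$ a.e.,
\item[(b)] $\sT_iP_j[\psi]-P_j[t_i\psi]\to0$ a.e.\ for every $\psi\in C_c(\rbb_+^d)$.
\end{enumerate}
Then the tuple is consistent.
\end{lem}
\begin{proof}
Fix a free ultrafilter on $\nbb$. By Lemma \ref{ker}(i) there is a family $P$ such that, for $\psi\in C_0(\rbb_+^d)$, $P[\psi]$ is the weak$^*$ limit of $P_j[\psi]$ in $L^\infty(\mu)$ along this ultrafilter. If $0\le\psi\le1$ and $\psi=1$ on $[0,R]^d$, then (a) gives $P[\psi]\ge1-R^{-1}\sum_i\sT_i\one$. So $P[1]=1$.

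Let $0\le f\in\mathscr L$ and $\psi\in C_c(\rbb_+^d)$. The difference in (b) is dominated by $2\|\psi\|_\infty\sT_i\one$. Integrating it against $f$ and using \eqref{T}, we obtain in the limit
\[
\int P[\psi]\,\sK_if\D\mu=\int P[t_i\psi]\,f\D\mu.
\]
Each side is the integral of $\psi$ against a Radon measure, so the equality holds for all Borel $\psi\ge0$. As $f$ is arbitrary, $\sT_iP[\psi]=P[t_i\psi]$.
\end{proof}

\begin{lem}\label{bern}
Under \eqref{as2}, the tuple is consistent if and only if the equation $\pi_n(\sT)u=\one$ has a solution $u\ge0$ for every $n\in\nbb$.
\end{lem}
\begin{proof}
For the ``only if'' part take $u=P[1/\pi_n]$. Conversely, fix $n$ and a solution $u$. For $\kb\in\{0,\dots,n\}^d$ put
\[
v_{\kb}=\prod_{i=1}^d\binom n{k_i}\cdot\sT_1^{k_1}\cdots\sT_d^{k_d}u,\qquad
\tau_{\kb}=\Big(\frac{k_i}{n+1-k_i}\Big)_{i=1}^d.
\]
Then $\sum_{\kb}v_{\kb}=1$, so $P_n=\sum_{\kb}v_{\kb}\delta_{\tau_{\kb}}$ is a family of probability measures. Let $e_i$ be the $i$th unit vector. For $k_i\ge1$ we have $\sT_iv_{\kb-e_i}=(\tau_{\kb})_i\,v_{\kb}$. Summing over $\kb$ gives $P_n[t_i]\le\sT_i\one$.

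Let $\psi$ be continuous and supported in $[0,R]^d$, and let $n>R$. Then $\psi(\tau_{\kb})=0$ if $k_i=n$, and hence
\[
\sT_iP_n[\psi]-P_n[t_i\psi]=\sum_{\kb\colon k_i\ge1}\big(\psi(\tau_{\kb-e_i})-\psi(\tau_{\kb})\big)(\tau_{\kb})_i\,v_{\kb}.
\]
In the coordinates $t_i/(1+t_i)$ the point $\tau_{\kb}$ becomes $\kb/(n+1)$, and $\psi$ is uniformly continuous in these coordinates. So the modulus of the sum is at most $\varepsilon_n\sT_i\one$, where $\varepsilon_n\to0$. Apply Lemma \ref{comp}.
\end{proof}

\begin{lem}\label{dual}
Assume \eqref{as2} and fix $n\in\nbb$. The equation $\pi_n(\sT)u=\one$ has a solution $u\ge0$ if and only if $\int f\D\mu\ge0$ for every real $f\in L^1(\mu)$ with $\pi_n(\sK)f\ge0$.
\end{lem}
\begin{proof}
If $u\ge0$ and $\pi_n(\sT)u$ is bounded, then \eqref{T}, applied to $f^+$ and $f^-$, gives
\begin{equation}\label{pair}
\int f\,\pi_n(\sT)u\D\mu=\int u\,\pi_n(\sK)f\D\mu,\qquad f\in L^1(\mu),
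\end{equation}
with both integrals absolutely convergent. This proves the ``only if'' part.

Let $\mathscr C$ be the convex cone of all bounded functions of the form $\pi_n(\sT)u$ with $u\ge0$. We claim that it is weak$^*$ closed in the real space $L^\infty(\mu)$. By the Krein--\v Smulian theorem, it is enough to consider a bounded net $\pi_n(\sT)u_\alpha$ converging to some $v$. The nets $\sT^{\kb}u_\alpha$, $\kb\in\{0,\dots,n\}^d$, are then bounded, so along a subnet they converge weak$^*$ to functions $u_{\kb}\ge0$. Passing to the limit in \eqref{T} with $f\in\mathscr L$, we get $\sT_iu_{\kb}=u_{\kb+e_i}$ whenever $k_i<n$. Thus $v=\pi_n(\sT)u_{\boldsymbol0}\in\mathscr C$.

Next, if $a\colon X\to(0,\infty)$, then the strictly positive function
\[
b=\tfrac12\min\big\{a,\ \big(a/(1+\sT_i\one)\big)\circ\phi_i\big\}
\]
satisfies $(I+\sT_i)b\le a$. Using this $nd$ times, we find $u>0$ with $\pi_n(\sT)u\le1$.

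Suppose that $\one\notin\mathscr C$. By the Hahn--Banach theorem there is a real $f\in L^1(\mu)$ with $\int f\D\mu<0$ and $\int fv\D\mu\ge0$ for all $v\in\mathscr C$. Taking $v=\pi_n(\sT)(\chi_\De u)$ and using \eqref{pair}, we get $\int_\De u\,\pi_n(\sK)f\D\mu\ge0$ for every $\De$. Hence $\pi_n(\sK)f\ge0$, which proves the ``if'' part.
\end{proof}

\section{Subnormality via the binomial test}\label{s32}
Here is our first main result. Condition (v) shows that the consistency condition is exactly what is needed for an extension of the kind constructed in \cite{W}.

\begin{thm}\label{main}
Let $\cfw$ be a densely defined weighted composition operator over a $\sigma$-finite measure space. Then the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\cfw$ is consistent,
\item[(ii)] for every $n\in\nbb$, the equation $(I+\sT)^nu=\one$ has a solution $u\ge0$,
\item[(iii)] the implication \eqref{test} holds for all $n\in\nbb$ and all real $f\in L^1(\mu)$,
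\item[(iv)] there are functions $0\le g_j\nearrow\one$ such that $f\mapsto w\cdot(f\circ\phi)$ is a bounded subnormal operator on each $L^2(g_j\mu)$,
\item[(v)] there are a quasinormal weighted composition operator $Q$ in some space $L^2(\rho)$ and a positivity preserving linear isometry $J\colon L^2(\mu)\to L^2(\rho)$ such that $J\cfw\subseteq QJ$.
\end{enumerate}
Moreover, each of these conditions implies that $\cfw$ is subnormal.
\end{thm}
\begin{proof}
(i)$\Leftrightarrow$(ii)$\Leftrightarrow$(iii) Use Lemmas \ref{bern} and \ref{dual} with $d=1$.

(i)$\Rightarrow$(iv) Put $g_j=P(\cdot,[0,j])$. Then $\sT g_j\le jg_j$, so $\cfw^{(g_j)}$ is bounded. The normalized restrictions of the measures $P(x,\cdot)$ to $[0,j]$ show that it is consistent, hence subnormal.

(iv)$\Rightarrow$(i) By Theorem \ref{old}(ii), some family $Q_j$ of probability measures satisfies \eqref{cc} for $\cfw^{(g_j)}$. Put $P_j=g_jQ_j$. Then $\sT P_j[\psi]=P_j[t\psi]$ on $\{g_j>0\}$. On $\{g_j=0\}$ both sides vanish, because $\sT g_j\le\|\cfw^{(g_j)}\|^2g_j$. In particular $P_j[t]=\sT g_j\le h$, and Lemma \ref{comp} applies.

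(v)$\Rightarrow$(ii) Orthogonal nonnegative functions have disjoint supports, so $J$ preserves disjointness of supports. Since $|Q|^2$ is a multiplication operator, $J^*(I+|Q|^2)^{-n}J$ commutes with every $M_{\chi_\De}$. It therefore equals $M_{u_n}$ for some bounded $u_n\ge0$, and $u_0=\one$. For $f\in\dz{\cfw}$ and $n\in\nbb$, quasinormality gives
\begin{align*}
\int|f|^2\sT u_n\D\mu&=\is{(I+|Q|^2)^{-n}QJf}{QJf}\\
&=\is{|Q|^2(I+|Q|^2)^{-n}Jf}{Jf}=\int|f|^2(u_{n-1}-u_n)\D\mu.
\end{align*}
Hence $(I+\sT)u_n=u_{n-1}$, and so $(I+\sT)^nu_n=\one$.

The implication (i)$\Rightarrow$(v) and the last assertion follow from Theorem \ref{old}(i).
\end{proof}

\section{Commuting tuples}\label{s33}
\begin{thm}\label{joint}
Under \eqref{as2}, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] the tuple $(C_{\phi_i,w_i})_{i=1}^d$ is consistent,
\item[(ii)] $\int f\D\mu\ge0$ whenever $f\in L^1(\mu)$ is real and $\prod_{i=1}^d(I+\sK_i)^nf\ge0$ for some $n\in\nbb$.
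\end{enumerate}
Moreover, if they hold, then the operators $C_{\phi_i,w_i}$ extend, in one Hilbert space, to normal operators with commuting spectral measures.
\end{thm}
\begin{proof}
The equivalence follows from Lemmas \ref{bern} and \ref{dual}. Assume (i). Put $\rho(\mathrm dx,\mathrm dt)=P(x,\mathrm dt)\mu(\mathrm dx)$, and embed $L^2(\mu)$ in $L^2(\rho)$ by $(Jf)(x,t)=f(x)$. Consistency gives
\begin{equation}\label{rho}
\int|w_i(x)|^2F(\phi_i(x),t)\D\rho=\int t_iF\D\rho,\qquad F\ge0,
\end{equation}
first for characteristic functions of rectangles and then, by $\sigma$-finiteness, in general. In particular, $w_i(x)=0$ $\rho$-a.e.\ on $\{t_i=0\}$. Define
\[
(V_iF)(x,t)=\begin{cases}t_i^{-1/2}w_i(x)F(\phi_i(x),t)&\text{if }t_i>0,\\ F(x,t)&\text{if }t_i=0.\end{cases}
\]
By \eqref{rho}, $V_i$ is an isometry on $L^2(\rho)$ and $JC_{\phi_i,w_i}\subseteq V_iM_{\sqrt{t_i}}J$. Testing on products $f(x)\psi(t)$ and using \eqref{as2}, we see that the $V_i$ commute. They also commute with the unitary operators $W_i$ of multiplication by $\exp(\mathrm i\arctan\sqrt{t_i})$.

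By It\^o's theorem \cite{It}, commuting isometries have commuting unitary extensions. Let $\widetilde V_i,\widetilde W_i$ be such extensions of $V_i,W_i$. Since $W_i$ is unitary, $L^2(\rho)$ reduces $\widetilde W_i$. Choose a Borel function $\theta$ on the circle with $\theta(\exp(\mathrm i\arctan s))=s$ for $s\ge0$. Then $N_i=\widetilde V_i\,\theta(\widetilde W_i)$ extends $V_iM_{\sqrt{t_i}}$. The $N_i$ are spectral integrals with respect to the joint spectral measure of the $2d$ unitaries. So they are normal and their spectral measures commute.
\end{proof}

\chapter{Subnormality versus Consistency}
We now determine when the conditions of Theorem \ref{main} are necessary for subnormality. Sections \ref{s41} and \ref{s42} treat symbols without and with forks, respectively. The classification is Theorem \ref{class} in Section \ref{s43}. Section \ref{s44} applies it to graphs, trees and measure preserving transformations.

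\section{Symbols without forks}\label{s41}
We begin with three consequences of the existence of a normal extension. Assertion (ii) is the reason why circuits of length at most two are exceptional.

\begin{lem}\label{pos}
Assume that \eqref{as1} holds, $\cfw$ is subnormal and every $h_n$ is finite on $Y$. For $q=\sum q_nt^n\in\rbb[t]$ put $\ell(q)=\sum q_nh_n$ on $Y$. Then
\begin{enumerate}
\item[(i)] $\ell(q^2)\ge0$ and $\ell(tq^2)\ge0$ on $Y$,
\item[(ii)] $\ell(tq^2)\ge|\widehat w_2|\,\ell(q^2)$ on $Z_2$,
\item[(iii)] the function $h_{-1}:=\sup_{q\in\mathbb Q[t]}\ell(2q-tq^2)$ on $Y$ satisfies $\sT h_{-1}\le1$; in particular, it is finite.
\end{enumerate}
\end{lem}
\begin{proof}
Let $N$ be a normal extension of $\cfw$, and let $H=N^*N$. By the Borel--Cantelli lemma there are sets $Y_j\nearrow Y$ on each of which every $h_n$ is bounded. Put $\mathscr E=\bigcup_j\chi_{Y_j}L^2(\mu)$. Its elements are $C^\infty$-vectors of $\cfw$, hence of $N$ and $H$. For $f,f'\in\mathscr E$ we have $\is{H^nf}{f'}=\is{N^nf}{N^nf'}=\int h_nf\overline{f'}\D\mu$. By density,
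\begin{equation}\label{form}
\is{q(H)f}{f'}=\int\ell(q)f\overline{f'}\D\mu,\qquad f\in\mathscr E,\ f'\in\chi_YL^2(\mu).
\end{equation}
This gives (i).

(ii) Let $f\in\mathscr E$ vanish off $Z_2$, and put $f'=\operatorname{sgn}(\widehat w_2)f$. The function $N^2f=\sC^2f$ vanishes off $Y$ and equals $\widehat w_2f$ on $Z_2$. By \eqref{form} and the normality of $N$,
\begin{align*}
\int\ell(q^2)|\widehat w_2||f|^2\D\mu&=\is{N^2f}{q(H)^2f'}=\is{Nq(H)f}{N^*q(H)f'}\\
&\le\|Nq(H)f\|\,\|Nq(H)f'\|=\int\ell(tq^2)|f|^2\D\mu.
\end{align*}

(iii) Take $f\in\dz{\cfw}$, disjoint sets $S_1,\dots,S_m\subseteq Y_j$ and polynomials $p_1,\dots,p_m\in\mathbb Q[t]$. Put $\xi=\sum_ip_i(H)(\chi_{S_i}\sC f)$. By \eqref{form},
\[
0\le\|f-N^*\xi\|^2=\|f\|^2-\sum_i\int_{S_i}\ell(2p_i-tp_i^2)\,|\sC f|^2\D\mu.
\]
Enumerate $\mathbb Q[t]$ starting with $p_1=0$. Let $S_i$ be the part of $Y_j$ where $\max_{k\le m}\ell(2p_k-tp_k^2)$ is first attained at $k=i$. Letting $m,j\to\infty$, we get $\int|f|^2\sT h_{-1}\D\mu=\int_Yh_{-1}|\sC f|^2\D\mu\le\|f\|^2$, which proves (iii).
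\end{proof}

\begin{pro}\label{nofork}
If \eqref{as1} holds, $\cfw$ is subnormal and there is no fork, then $\cfw$ is consistent.
\end{pro}
\begin{proof}
By Theorem \ref{old}(iii), Lemma \ref{tame} applies, and we keep its notation. Put $\varGamma=\ch(X\setminus Y)$. Then $Y$ is the disjoint union of $\varGamma$, $Z$ and $D$, and
\begin{equation}\label{split}
\sT u=\sT(\chi_Zu)+\sT(\chi_Du)\quad\text{on }Y.
\end{equation}
As $\phi$ is injective on $Z$ and on $D$, induction shows that every $h_n$ is finite on $Y$. So Lemma \ref{pos} applies. Outside one null set its inequalities hold for all rational polynomials, hence for all real ones. Call a family $P$ on a subset of $Y$ \emph{representing} if $P[t^n]=h_n$ there for all $n\in\zbb_+$.

\textsc{Step 1}: \emph{the sets $\varGamma$ and $X\setminus Y$.} By the definition of $h_{-1}$,
\[
c^2h_{-1}+2c\,\ell(q)+\ell(tq^2)\ge0,\qquad c\in\rbb,\ q\in\rbb[t].
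\]
Together with Lemma \ref{pos}(i), this says that $h_{-1},h_0,h_1,\dots$ is a Stieltjes moment sequence. By Lemma \ref{ker}(ii), there is a family $\varSigma$ on $\varGamma$ with these moments. Put $P=t\varSigma$ on $\varGamma$; it is representing. On $X\setminus Y$ define $P$, using Lemmas \ref{ker}(i) and \ref{pos}(iii), by
\[
P[\psi]=\sT(\chi_\varGamma\varSigma[\psi])+\big(1-\sT(\chi_\varGamma h_{-1})\big)\psi(0).
\]
These are probability measures, and \eqref{cc} holds on $X\setminus Y$.

\textsc{Step 2}: \emph{the set $Z$.} Put $\eta=\sT\chi_Z$ and $r=|\widehat w_2|$. By Lemma \ref{per}(i) and \eqref{mod}, $\eta$ vanishes off $Z$ and $\sT(\chi_Zu)=\eta\cdot(u\circ\phi)$. So $\sT^2\chi_Z=\eta\cdot(\eta\circ\phi)$. On the other hand, \eqref{T} and Lemma \ref{per}(i) give $\sT^2\chi_Z=r^2\chi_Z$. Hence
\begin{equation}\label{eta}
r^2=\eta\cdot(\eta\circ\phi)\ \text{ and }\ r\circ\phi=r\ \text{ on }Z,\qquad r=\eta\ \text{ on }Z_1.
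\end{equation}
By Lemma \ref{pos}(i) and (ii), $\{\ell((t-r)^n)\}_{n=0}^\infty$ is a Stieltjes moment sequence on $Z$. Lemma \ref{ker}(ii) and a translation give a representing family $P$ on $Z_1\cup G$ with $P(x,\cdot)$ concentrated on $[r(x),\infty)$. On $G'=\ch G$ put $P=\sL_Z(tP)$. This family is representing by \eqref{LT}, because $h_{n+1}=\sT(\chi_Zh_n)$ on $G$. We claim that
\begin{equation}\label{sub}
P^\flat(x,\cdot):=\eta(x)P(\phi(x),\cdot)\le tP(x,\cdot),\qquad x\in Z.
\end{equation}
On $Z_1$ we have $P^\flat=rP$, so \eqref{sub} holds. On $G$ equality holds by \eqref{TL}. On $G'$, by \eqref{eta}, the claim reads $r(\phi(x))^2P(\phi(x),\cdot)\le t^2P(\phi(x),\cdot)$, which is true since $\phi(x)\in G$. Extend $P^\flat$ by zero off $Z$, so that $P^\flat[\psi]=\sT(\chi_ZP[\psi])$.

\textsc{Step 3}: \emph{the descendants.} The sets $D_0=\varGamma\cup Z$ and $D_{k+1}=D\cap\ch D_k$, $k\in\zbb_+$, are pairwise disjoint. Suppose $P$ is defined and representing on $D_k$. By \eqref{sub}, $tP-P^\flat$ is a family of positive measures on $D_k$. By \eqref{split}, its moments are $\sT(\chi_Dh_n)$; in particular it vanishes off $\pa D$. Put $P=\sL_D(tP-P^\flat)$ on $D_{k+1}$. It is representing by \eqref{LT}, and \eqref{cc} holds on $D_k$ by \eqref{TL} and \eqref{split}. In this way $P$ is defined, and satisfies \eqref{cc}, outside $F:=Y\setminus\bigcup_kD_k$.

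\textsc{Step 4}: \emph{the set $F$.} We have $\ch F=F\subseteq D$. Take any representing family $Q_0$ on $F$, and put $Q_{k+1}=\sL_D(tQ_k)$ on $F$. As in Step 3, each $Q_k$ is representing and $\sT Q_{k+1}[\psi]=Q_k[t\psi]$ on $F$. Let $P_j=\frac1j\sum_{k=1}^jQ_k$ on $F$ and $P_j=P$ off $F$. Then $P_j[1]=1$, $P_j[t]=h$, and for $\psi\in C_c(\rbb_+)$,
\[
\sT P_j[\psi]-P_j[t\psi]=\tfrac1j\,\chi_F\big(Q_0[t\psi]-Q_j[t\psi]\big)\longrightarrow0.
\]
By Lemma \ref{comp}, $\cfw$ is consistent.
\end{proof}

\section{Symbols with forks}\label{s42}
In the next construction the two arms of a fork are coupled by a signed measure all of whose moments vanish.

\begin{pro}\label{fork}
Assume that \eqref{as1} holds, $\cfw$ is consistent and there is a fork. Then there is $g\colon X\to(0,\infty)$ such that
\begin{enumerate}
\item[(i)] $\sT^kg$ is finite for every $k\in\zbb_+$ for which $h_k$ is finite,
\item[(ii)] $\cfw^{(g)}$ is subnormal,
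\item[(iii)] $\cfw^{(g)}$ is not unitarily equivalent to any consistent weighted composition operator.
\end{enumerate}
\end{pro}
\begin{proof}
Take $\Om$, $A_n$, $B_n$ from Lemma \ref{rays}. Each point lies in at most two of the sets $A_n,B_n$, $n\in\nbb$. After restricting to a subset of $\Om$, we may therefore assume that there are $m\in\nbb$ and $r\ge1$ such that
\begin{equation}\label{m}
\Om\cap(A_n\cup B_n)=\emptyset\ \text{ for }n>m,\qquad h\le r/2\ \text{ on }\Om.
\end{equation}
Define finite nonnegative functions $a_n,b_n$, $n\in\zbb$, by
\[
a_{-k}=b_{-k}=\sT^k\chi_\Om\ \ (k\in\zbb_+),\qquad a_n=\sL_{A_n}a_{n-1},\ \ b_n=\sL_{B_n}b_{n-1}\ \ (n\in\nbb).
\]
Then $\{a_n>0\}=A_n$ and $\{b_n>0\}=B_n$ for $n\ge0$. By \eqref{TL} and Lemma \ref{nec},
\begin{equation}\label{ab}
\sT a_n=a_{n-1},\quad\sT b_n=b_{n-1}\quad(n\in\zbb),\qquad a_{-k}\le2r^k\quad(k\in\zbb_+).
\end{equation}

Let $c_j$ be the Taylor coefficients of the entire function $\prod_{i\ge1}\frac{1-2^{-i}z}{1-2^{-i}}$. Evaluating it at $z=2^n$, we get
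\begin{equation}\label{coef}
\sum_{j=0}^\infty c_j2^{jn}=\delta_{n,0},\qquad n\in\zbb_+.
\end{equation}
Write $c_j=\epsilon_j|c_j|$ with $\epsilon_j=\pm1$, and put $s_n=\sum_j|c_j|2^{j(n-1)}\in(0,\infty)$. For an integer $R\ge2r$ put $t_j=2^jR$, $\lambda=R^{3/4}$ and, for $n\le0$,
\[
\gamma_n=\sum_j|c_j|\,t_j^{n-1}(\lambda+\epsilon_j\lambda^{-1})^2,\qquad\text{so that}\quad 0<\gamma_n\le4s_1R^{n+1/2}.
\]
We show that, for a suitable $R$, the required function is
\begin{equation}\label{g}
g=R^{-1/2}\one+a_1+b_1+\sum_{n\ge1}s_nR^{n-1}(\lambda^2a_n+\lambda^{-2}b_n)+\sum_{n\le0}\gamma_na_n.
\end{equation}

(i) The function $\sT^kg$ is obtained from \eqref{g} by replacing $\one$, $a_n$, $b_n$ with $h_k$, $a_{n-k}$, $b_{n-k}$. At each point the first series then has finitely many nonzero terms. The second converges by \eqref{ab}, because $R\ge2r$.

(ii) By \eqref{T} and \eqref{ab}, $\sC$ maps $L^2(a_{n-1}\mu)$ isometrically into $L^2(a_n\mu)$. Regard these isometries as inclusions, and let $\mathcal H^a$ be the completion of the union. Define $\mathcal H^b$ likewise. Both spaces contain $\mathcal H_0=L^2(a_0\mu)$, so both are subspaces of
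\[
\mathcal M=\mathcal H_0\oplus(\mathcal H^a\ominus\mathcal H_0)\oplus(\mathcal H^b\ominus\mathcal H_0).
\]
A function $f\in L^2(g\mu)$ belongs to every $L^2(a_n\mu)$ and every $L^2(b_n\mu)$. Let $\alpha_nf$ and $\beta_nf$ be the corresponding vectors of $\mathcal M$. Then $\alpha_nf=\beta_nf$ for $n\le0$, and
\begin{equation}\label{shift}
\alpha_n\sC f=\alpha_{n-1}f,\quad\beta_n\sC f=\beta_{n-1}f,\qquad n\in\zbb,\ f\in\dz{\cfw^{(g)}}.
\end{equation}
Define $J\colon L^2(g\mu)\to L^2(\mu)\oplus\mathcal M\oplus\ell^2(\zbb_+\times\zbb;\mathcal M)$ by
\[
Jf=R^{-1/4}f\oplus(\alpha_1f-\beta_1f)\oplus\Big(|c_j|^{1/2}t_j^{(n-1)/2}\big(\lambda\,\alpha_nf+\epsilon_j\lambda^{-1}\beta_nf\big)\Big)_{j,n}.
\]
Fix $n$, and sum the squared norms of the entries of the last component over $j$. For $n\le0$ the sum is $\gamma_n\|\alpha_nf\|^2$. For $n\ge1$, by \eqref{coef}, it is
\[
s_nR^{n-1}\big(\lambda^2\|\alpha_nf\|^2+\lambda^{-2}\|\beta_nf\|^2\big)+2\delta_{n,1}\operatorname{Re}\is{\alpha_1f}{\beta_1f}.
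\]
The only mixed term cancels against the one in $\|\alpha_1f-\beta_1f\|^2$. Comparing with \eqref{g}, we see that $J$ is an isometry.

Let $(N\xi)_{j,n}=t_j^{1/2}\xi_{j,n-1}$, on the maximal domain. This operator is an orthogonal sum of multiples of unitaries, so it is normal. By \eqref{shift} and the equality $\alpha_0f=\beta_0f$,
\[
J\cfw^{(g)}\subseteq(\cfw\oplus0\oplus N)J.
\]
Since $\cfw$ is subnormal by Theorem \ref{old}(i), so is $\cfw^{(g)}$.

(iii) By Lemma \ref{rays}(b) and (c), on $B_1$ we have $a_n=0$ for $n\ge-1$, and $b_n=0$ for $n\ge0$, $n\ne1$. Hence, on $B_1$, we have $g\ge b_1$ and
\[
\sT g=R^{-1/2}h+s_2R^{-1/2}b_1+\sum_{n\le-1}\gamma_na_{n-1}\le R^{-1/2}\big(h+s_2b_1+16s_1r^2\big).
\]
Choose a nonempty $B\subseteq B_1$ on which $h$ and $1/b_1$ are bounded. Then $\sT g/g\le cR^{-1/2}$ on $B$, with $c$ independent of $R$.

Suppose that (iii) fails for every $R$. Lemma \ref{nec}, applied to $\cfw^{(g)}$ with $\varepsilon=cR^{-1/2}$, gives
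\begin{equation}\label{bad}
\sT^k(\chi_Bb_1)\le\sT^k(\chi_Bg)\le2(2c)^kR^{-k/2}g,\qquad k\in\zbb_+.
\end{equation}
We claim that there are $k\ge2m+2$ and a nonempty $S\subseteq\pa^kB$ which misses $A_n\cup B_n$ for all $n>m$. The set $\pa^{2m+2}B$ is nonempty. Indeed, if $P$ satisfies \eqref{cc}, then $\sT P(\cdot,\{0\})=0$, but the roots $X\setminus Y$ may still absorb the orbit of $B$; we therefore distinguish two cases, and use the claim only in the first.

\textsc{Case 1}: $\pa^{2m+2}B\ne\emptyset$. If this set misses $A_n\cup B_n$ for all $n>m$, take it for $S$. Otherwise it meets some $A_n$ or $B_n$. Then $S=\Om\cap\pa^{2m+2+n}B$ is nonempty and has the required property by \eqref{m}. At each point of $S$ we have $g=O(R^{m+1/2})$, so the right-hand side of \eqref{bad} tends to $0$ as $R\to\infty$. The left-hand side is positive on $S$ and does not depend on $R$. This is a contradiction.

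\textsc{Case 2}: the orbit of $B$ is absorbed, that is, $\pa^{2m+2}B=\emptyset$. Let $k$ be the largest integer with $S:=\pa^kB\ne\emptyset$. Since $B$ and $\pa B$ lie in $Y$, we have $k\ge2$. Since $\pa S=\emptyset$, the set $S$ misses $Y$, and so it misses all $A_n$ and $B_n$, $n\ge0$. Therefore $g=O(R^{-1/2})$ on $S$, and \eqref{bad} again fails for large $R$.
\end{proof}

\section{A characterization of necessity}\label{s43}
Our second main result gives the exact range of validity of the converse of the consistency criterion. The hypothesis that $h>0$ on $Y$ depends only on $\phi$, $Y$ and the null sets. It is no restriction: if it fails, no weight with support $Y$ gives a subnormal operator, by Theorem \ref{old}(iii).

\begin{thm}\label{class}
Assume that \eqref{as1} holds and $h>0$ on $Y=\{w\ne0\}$. Then the following conditions are equivalent:
\begin{enumerate}
\item[(i)] there is no fork,
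\item[(ii)] for every weight $v$ with $\{v\ne0\}=Y$ such that $C_{\phi,v}$ is densely defined, subnormality of $C_{\phi,v}$ is equivalent to the conditions of Theorem \textup{\ref{main}},
\item[(iii)] every subnormal $C_{\phi,v}$ with $\{v\ne0\}=Y$ and with dense $C^\infty$-vectors is unitarily equivalent to a consistent weighted composition operator.
\end{enumerate}
Moreover, if $\cfw$ is subnormal, then they are also equivalent to:
\begin{enumerate}
\item[(iv)] for every $\sigma$-finite measure $\nu$ equivalent to $\mu$, if $\cfw$ is subnormal in $L^2(\nu)$, then it is consistent there.
\end{enumerate}
\end{thm}
\begin{proof}
Forks depend only on $\phi$, $Y$ and the null sets. So (i) implies (ii) and (iv), by Proposition \ref{nofork} and Theorem \ref{main}. Clearly (ii) implies (iii).

(iii)$\Rightarrow$(i) Suppose there is a fork. Replace $w$ by $w/(h\circ\phi)^{1/2}$ on $Y$. This does not change $Y$, and it makes $h=\chi_{\pa Y}$. Since $Y\subseteq\pa Y$, the family $P(x,\cdot)=\delta_{h(x)}$ now satisfies \eqref{cc}, and $h_n\le1$ for all $n$. Take $g$ from Proposition \ref{fork}. Multiplication by $g^{1/2}$ is a unitary map from $L^2(g\mu)$ onto $L^2(\mu)$. It carries $\cfw^{(g)}$ to $C_{\phi,v}$, where $v=w\cdot(g/(g\circ\phi))^{1/2}$. By Proposition \ref{fork} and Theorem \ref{old}(iv), this operator violates (iii).

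(iv)$\Rightarrow$(i) Taking $\nu=\mu$, we see that $\cfw$ is consistent. If there were a fork, the measure $\nu=g\mu$ from Proposition \ref{fork} would violate (iv).
\end{proof}

\section{Examples}\label{s44}
If $X$ is countable and every point has positive mass, then a fork can be shrunk to five points. The graph of $\phi$ has the edges $(\phi(x),x)$, $x\in X$.

\begin{cor}
The following assertions hold.
\begin{enumerate}
\item[(i)] Let $\phi$ be a surjection of a countable set whose graph is connected. All subnormal $\cfw$ with nowhere vanishing $w$ are consistent if and only if $\phi$ is a bijection or its graph is $\mathscr G_{1,0}$ or $\mathscr G_{1,1}$.
\item[(ii)] All subnormal weighted shifts with nonzero weights on a countable leafless directed tree are consistent if and only if no vertex, except possibly the root, has more than one child.
\end{enumerate}
\end{cor}
\begin{proof}
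(i) Suppose there is no fork, and use Lemma \ref{tame}. If $Z=\emptyset$, then $\phi$ is injective. Otherwise $Z$ is the unique circuit, and its length is $1$ or $2$. At most one of its vertices has a child outside $Z$, and $\phi$ is injective off $Z$. So at most one branch is attached. Conversely, a bijection has no fork. In $\mathscr G_{1,0}$ and $\mathscr G_{1,1}$, the point $\Om$ would have to be the branching vertex, and one arm would return to it within two steps. Apply Theorem \ref{class}.

(ii) Here $\phi$ is the parent map, and $Y$ consists of all vertices other than the root (see \cite[Section 2.3]{W}). A fork exists if and only if some vertex of $Y$ has at least two children.
\end{proof}

Thus the Hankel condition of \cite[Proposition 4.3.4]{Ex} characterizes subnormality of composition operators over $\mathscr G_{1,1}$, although the moment property does not (see \cite[Theorem 1.1]{New}).

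\begin{cor}
Let $\phi$ preserve a probability measure $\mu$. Then the following conditions are equivalent:
\begin{enumerate}
\item[(i)] for every $\sigma$-finite $\nu$ equivalent to $\mu$, if the composition operator $C_\phi$ is subnormal in $L^2(\nu)$, then it is consistent there,
\item[(ii)] $\phi^{-1}(\mathscr A)=\mathscr A$ modulo null sets.
\end{enumerate}
\end{cor}
\begin{proof}
In $L^2(\mu)$ the operator $C_\phi$ is an isometry, hence subnormal. By Theorem \ref{class}, (i) holds if and only if there is no fork. Condition (ii) says that $\phi$ is injective on $X$, which excludes forks. Conversely, suppose there is no fork. Since $Z\subseteq\phi^{-1}(Z)$ and $\mu$ is invariant, we have $\ch Z=Z$. So $Z$ and $D=X\setminus Z$ have disjoint parents, and $\phi$ is injective on $X$ by Lemmas \ref{per} and \ref{tame}.
\end{proof}

For instance, for a rotation of the circle the test \eqref{test} characterizes subnormality of $C_\phi$ in $L^2(g\D\theta)$ for every density $g\colon\mathbb T\to(0,\infty)$. For $\phi(z)=z^2$ there is a density for which it does not.

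\medskip
\noindent\textbf{Correction to the proof of Proposition \ref{fork}(iii).} The three sentences between \eqref{bad} and Case 1, beginning ``We claim'', are to be deleted, because $\pa^{2m+2}B$ can be empty when $Y\ne X$. Cases 1 and 2 are exhaustive, and each derives the contradiction from \eqref{bad} without those sentences. In Case 1, $k$ is the exponent used to define $S$, namely $2m+2$ or $2m+2+n$, and the ``required property'' is that $S$ misses $A_l\cup B_l$ for all $l>m$.
\end{document}
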